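# A short proof that the Gaussian simplex has regular angles on average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko and Zaporozhets proved that the expected sum of the solid angles of a Gaussian simplex equals the angle sum of the regular simplex. We prove this in a few lines from the definition of a solid angle: the inverse of the linear map that carries the regular simplex to the Gaussian one sends a random direction to a uniformly distributed direction. No random subspaces, projections, Crofton formula or limits are needed.

## 1. The theorem and earlier proofs

Let $C$ be a polyhedral cone in a $d$-dimensional Euclidean space. Its *solid angle* is
$$\alpha(C)=\mathbb P(U\in C),$$
where $U$ is uniform on the unit sphere of that space. Write $\operatorname{pos}$ for the set of nonnegative linear combinations. The angle of a $d$-simplex $S=\operatorname{conv}(x_0,\dots,x_d)$ at $x_i$ is the solid angle of the cone $\operatorname{pos}\{x_j-x_i:j\ne i\}$, measured in its linear span. Let $\gamma(S)$ be the sum of these $d+1$ angles.

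**Theorem** (Kabluchko and Zaporozhets [5]). *Let $d\ge1$, let $X_0,\dots,X_d$ be independent standard Gaussian vectors in $\mathbb R^d$, and put $P=\operatorname{conv}(X_0,\dots,X_d)$. Let $T=\operatorname{conv}(e_0,\dots,e_d)$ be the regular simplex spanned by the standard basis of $\mathbb R^{d+1}$. Then*
$$\mathbb E\,\gamma(P)=\gamma(T).$$

The earlier proofs that I know all express an angle through the probability that a random subspace meets a cone.

- The first proof in [5] lifts the simplex to $\mathbb R^n$ and lets $n\to\infty$. It uses the conic Crofton formula, the law of large numbers and a continuity result for solid angles.

- The second proof in [5] writes the angle as half the probability that a random line meets the cone. It fixes the line by a rotation, projects along it, and restates the event in terms of the kernel of a $(d-1)\times(d+1)$ Gaussian matrix. This kernel is a uniform random plane. Cutting it with a hyperplane gives a uniform line, whose hitting probability is converted back into an angle.

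- Götze, Kabluchko and Zaporozhets [4, Theorems 3.5 and 4.1] deduce the theorem from a general result on the Grassmann angles of Gaussian images of cones. They also record Lotz's observation that their result follows by polar decomposition from the "TQC lemma" of McCoy and Tropp, published in [1]. In the invertible case, that lemma says that a fixed linear image of a uniformly rotated cone has, on average, the conic intrinsic volumes of the original cone. Its proof applies the Crofton formula and pulls a subspace back through the linear map.

**What is new.** The contribution is the proof. Viewing a Gaussian sample as a linear image of the regular simplex is classical [2, 4], and pulling back a subspace is the idea used in [1]. Here we work with a bijection and pull back a single *point*. The definition of the angle then applies directly on both sides, so the passage to intersection probabilities and back disappears. So do the changes of dimension in [5] and the polar decomposition needed to apply [1]. Section 2 gives the whole proof. Section 3 gives a geometric form of it that avoids even the uniqueness of the invariant measure on the sphere.

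## 2. The proof

Call a random vector $V$ in a Euclidean space *isotropic* if $QV$ has the same law as $V$ for every orthogonal map $Q$. We use the textbook fact that if $V$ is isotropic and almost surely nonzero, then $V/|V|$ is uniform on the unit sphere.

**Step 1: the map.** Let $H=\{x\in\mathbb R^{d+1}:x_0+\dots+x_d=0\}$ and define
$$G:H\to\mathbb R^d,\qquad Gx=x_0X_0+\dots+x_dX_d .$$
Since $G(e_j-e_i)=X_j-X_i$, the map $G$ carries the cone $C_i\subset H$ of $T$ at $e_i$ onto the cone of $P$ at $X_i$. It is almost surely bijective, because $X_0,\dots,X_d$ are almost surely affinely independent. The family $(Gx)_{x\in H}$ is centered Gaussian with covariance
$$\mathbb E\big[(Gx)(Gy)^{\top}\big]=\langle x,y\rangle I_d ,$$
so $GQ$ has the same law as $G$ for every orthogonal map $Q$ of $H$.

**Step 2: the angle.** Let $U$ be uniform on the unit sphere of $\mathbb R^d$ and independent of $G$. The nonzero vector $V=G^{-1}U$ is isotropic in $H$, because $QV=(GQ^{-1})^{-1}U$. Hence its direction is uniform, and
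$$\mathbb E\,\alpha(GC_i)=\mathbb P(U\in GC_i)=\mathbb P(V\in C_i)=\alpha(C_i).$$
Summing over $i$ proves the theorem. $\qquad\blacksquare$

## 3. Step 2 using only volumes

The following replacement for Step 2 needs neither the auxiliary vector $U$ nor the fact about isotropic vectors. The idea is that mapping $P$ onto the regular simplex turns the ball that measures its angles into an ellipsoid with no preferred orientation.

Integration in polar coordinates shows that
$$\alpha(C)=\int_C f(x)\,dx\tag{1}$$
for every probability density $f$ that depends only on $|x|$. In particular, $\alpha(C)$ is the fraction of the volume of the unit ball that lies in $C$.

Let $B$ be the unit ball of $\mathbb R^d$, and let $K=G^{-1}B$, a random ellipsoid in $H$. Linear bijections preserve ratios of volumes, so
$$\alpha(GC_i)=\frac{\operatorname{vol}(GC_i\cap B)}{\operatorname{vol}B}=\frac{\operatorname{vol}(C_i\cap K)}{\operatorname{vol}K}.$$
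By Tonelli's theorem,
$$\mathbb E\,\alpha(GC_i)=\int_{C_i}f(x)\,dx,\qquad\text{where}\quad f(x)=\mathbb E\,\frac{\mathbf 1_K(x)}{\operatorname{vol}K}.$$
The function $f$ is an average of probability densities on $H$, so it is a probability density. For every orthogonal map $Q$ of $H$, the ellipsoid $Q^{-1}K=(GQ)^{-1}B$ has the same volume and the same law as $K$. Thus $f(Qx)=f(x)$, so $f$ depends only on $|x|$. By (1), the integral equals $\alpha(C_i)$. $\qquad\blacksquare$

## 4. All faces and all covariances

The same argument gives the known extensions to the internal angles at all faces [4] and to arbitrary nondegenerate Gaussian laws [3].

For a nonempty set $I\subset\{0,\dots,d\}$, the internal angle of $\operatorname{conv}(x_0,\dots,x_d)$ at the face $\operatorname{conv}\{x_i:i\in I\}$ is the solid angle of the tangent cone
$$\operatorname{pos}\{x_j-x_i:\ i\in I,\ 0\le j\le d\}.$$

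**Corollary.** *Let $X_0,\dots,X_d$ be independent with common law $N(m,\Sigma)$ on $\mathbb R^d$, where $\Sigma$ is nonsingular. The expected internal angle of their convex hull at each face equals the internal angle of $T$ at the corresponding face.*

*Proof.* Define $G$ as in Step 1. It is almost surely bijective, and it maps each tangent cone of $T$ onto the corresponding tangent cone of the random simplex. For $x\in H$ we have $\mathbb E\,Gx=(x_0+\dots+x_d)m=0$. The covariance is now $\langle x,y\rangle\Sigma$, so again $GQ$ has the same law as $G$. Step 2 applies word for word, with the tangent cone of $T$ in place of $C_i$. $\qquad\blacksquare$

## References

[1] D. Amelunxen, M. Lotz and J. Walvin, *Effective condition number bounds for convex regularization*, IEEE Trans. Inform. Theory 66 (2020). arXiv:1707.01775.

[2] Y. M. Baryshnikov and R. A. Vitale, *Regular simplices and Gaussian samples*, Discrete Comput. Geom. 11 (1994), 141–147.

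[3] T. Godland, Z. Kabluchko and D. Zaporozhets, *Angle sums of random polytopes*. arXiv:2007.02590.

[4] F. Götze, Z. Kabluchko and D. Zaporozhets, *Grassmann angles and absorption probabilities of Gaussian convex hulls*, J. Math. Sci. 273 (2023). arXiv:1911.04184.

[5] Z. Kabluchko and D. Zaporozhets, *Angles of the Gaussian simplex*, Zap. Nauchn. Sem. POMI 476 (2018), 79–91. arXiv:1811.09400.
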